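\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title[The Katok map without distortion estimates]{Thermodynamics of the Katok map without distortion estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37D25, 37D35, 37A25, 60K05}

\begin{abstract}
We give a short proof of the theorem of Pesin, Senti and Zhang on the geometric $t$-potential of the Katok map. For $t<1$ the equilibrium measure is unique, has exponential decay of correlations and satisfies the Central Limit Theorem, and at $t=1$ there is a phase transition. The proof covers all $t<1$ for one fixed map. It represents the equilibrium measure as a concatenation of independent random words, and it needs neither bounded distortion nor transfer operators.
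\end{abstract}

\maketitle

\section{Introduction}

Katok \cite{Kat79} showed in 1979 that a hyperbolic automorphism of the two-torus can be slowed down until a fixed point becomes neutral, while the area remains invariant, ergodic and hyperbolic. Pesin, Senti and Zhang \cite{PSZ19} described the equilibrium measures of this map for the geometric potentials $\varphi_t=-t\log|Df|_{E^u}|$. Their proof constructs a Young tower \cite{You98}. It requires sharp estimates for orbits passing the neutral point, uniform distortion bounds for the induced map, and the thermodynamics of towers developed in \cite{PSZ16}. For a fixed map it reaches only the parameters $t$ above some $t_0<0$.

Our aim is an elementary proof, valid for every $t$. The Katok map is coded by a subshift of finite type. The difficulty is that neither $\varphi_t$ nor H\"older observables need be H\"older in this coding. We show that it is enough for them to be \emph{H\"older on average}: their oscillation over long cylinders should be exponentially small once each cylinder is given its thermodynamic weight.

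The proof has two independent parts. In the symbolic part we write $e^\varphi$ as a sum of nonnegative functions of finitely many coordinates. Partition sums then factor exactly over irreducible blocks, and one counting lemma shows that long blocks are exponentially rare. Uniqueness and the statistical properties follow from the independence of the blocks. In the geometric part we check that the geometric potential and all H\"older functions are H\"older on average. For $t<1$, orbits that linger near the neutral point have exponentially small weight, so they need no estimate at all. Two differential inequalities, which come from the monotonicity of the slow-down function, handle the remaining orbits.

The closest later work is that of Wang \cite{Wan21}. He proved uniqueness for all $t<1$, when the exponent and the size of the slow-down are small, using the criterion of Climenhaga and Thompson \cite{CT16}. Like him we exploit the pressure gap at the neutral point; his theorem does not give decay of correlations or the Central Limit Theorem. Buzzi, Crovisier and Sarig \cite{BCS25} obtain these properties for general strongly positively recurrent diffeomorphisms and potentials, through countable Markov partitions and a spectral gap (see also \cite{LY26}). We use none of these theories.

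Several of our ideas have earlier sources. Lalley \cite{Lal86} represented Gibbs states of H\"older potentials by independent words. Expansions in terms of minima over cylinders go back to Berbee \cite{Ber87} and Kalikow \cite{Kal90}. Factoring into irreducible pieces with exponential tails is the scheme of Ornstein--Zernike theory (see \cite{CIV03}), and averaged oscillations were used by Keller \cite{Kel85}. The quadratic form in Section~\ref{sec:G} is a Lyapunov function in the sense of Lewowicz \cite{Lew80}. The equation for slopes in that section is Katok's, and its contraction property is also used in \cite{PSZ19}.

Sections \ref{sec:def} and \ref{sec:main} define the map and state the theorem. Section~\ref{sec:shift} contains the symbolic part of the proof, and Sections \ref{sec:G} and \ref{sec:coding} the geometric part. They are combined in Section~\ref{sec:proof}.

\section{Definition of the Katok map}\label{sec:def}

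Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $\T^2$, and let $\lambda>1$ be its leading eigenvalue. Use orthonormal coordinates $s=(s_1,s_2)$ along the expanding and contracting eigendirections, and put $D_r=\{|s|^2\le r\}$. Fix $0<\alpha<1$ and a small $r_0>0$; these numbers will never be adjusted. Let $\psi\colon[0,\infty)\to[0,1]$ be nondecreasing, concave and smooth on $(0,\infty)$, with $\psi(u)=(u/r_0)^\alpha$ for $u\le r_0/2$ and $\psi(u)=1$ for $u\ge r_0$. The time-one map of the system
\begin{equation}\label{flow}
\dot s_1=s_1\psi(|s|^2)\log\lambda,\qquad \dot s_2=-s_2\psi(|s|^2)\log\lambda
\end{equation}
agrees with $A$ outside the small disc $D_{r_1}$, where $r_1=\lambda^2r_0$. Let $G\colon\T^2\to\T^2$ be this map on $D_{r_1}$ and $A$ elsewhere. Near the origin the vector field is homogeneous of degree $1+2\alpha$, so $G$ is a $C^{1+\alpha}$ diffeomorphism with $DG(0)=\mathrm{Id}$.

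The map $G$ preserves the finite measure whose density is $1/\psi(|s|^2)$ in $D_{r_0}$ and $1$ elsewhere. The \emph{Katok map} is $f=G_{\T^2}=\phi\circ G\circ\phi^{-1}$, where the homeomorphism $\phi$ carries this measure, normalized, to the area $m$. Off the origin $\phi$ is a smooth diffeomorphism, and near the origin $\phi(s)=\mathrm{const}\cdot|s|^{-\alpha}s$. Nothing else about $\phi$ will matter. Note that $\phi$ is H\"older continuous, and that near the origin it turns \eqref{flow} into a field homogeneous of degree $\frac{1+\alpha}{1-\alpha}$. Thus $f$ is an area-preserving $C^{1+\epsilon}$ diffeomorphism with $Df(0)=\mathrm{Id}$.

For $x\ne0$ the unstable line of $G$ at $x$ is the intersection of the images of the cone $\{|v_2|\le|v_1|\}$ under $DG^n(G^{-n}x)$, $n\ge0$ (see the proof of Lemma~\ref{lem:slope}). Its image under $D\phi$ is the unstable line of $f$. We write $E^u$ for both and set
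\[
\chi(x)=\log|DG|_{E^u(x)}|,\qquad \varphi_t(x)=-t\log|Df|_{E^u(x)}|,\qquad \chi(0)=\varphi_t(0)=0.
\]
We take two facts from Katok's construction.

\begin{prop}[\cite{Kat79,BP13}]\label{prop:katok}
The maps $G$ and $f$ are topologically conjugate to $A$, and $m$ is ergodic for $f$.
\end{prop}

\section{Main Results}\label{sec:main}

All measures are invariant Borel probability measures, and $S_nh$ denotes a Birkhoff sum. An \emph{equilibrium measure} for a continuous function $\varphi$ is one that maximizes $h_\mu+\int\varphi\,d\mu$. The maximum is the pressure $P(\varphi)$. A sequence is \emph{exponentially small} if it is $O(e^{-cn})$ for some $c>0$.

Let $\Hc$ be a class of functions. A measure $\mu$ has \emph{exponential decay of correlations} for $\Hc$ if $\int (h\circ f^n)h'\,d\mu-\int h\,d\mu\int h'\,d\mu$ is exponentially small for all $h,h'\in\Hc$. It satisfies the \emph{Central Limit Theorem} (CLT) for $\Hc$ if, for each $h\in\Hc$, either $h-\int h\,d\mu=g\circ f-g$ almost everywhere for some $g\in\Hc$, or $n^{-1/2}(S_nh-n\int h\,d\mu)$ converges in law to a centered normal variable of positive variance.

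\begin{thm}\label{thm:main}
The Katok map has the following properties.
\begin{enumerate}
\item For every $t<1$ the potential $\varphi_t$ has a unique equilibrium measure $\mu_t$. This measure has exponential decay of correlations and satisfies the CLT for a class containing all H\"older continuous functions on $\T^2$. In particular it is mixing.
\item The ergodic equilibrium measures for $\varphi_1$ are exactly $m$ and the Dirac measure $\delta_0$ at the origin.
\item For $t>1$ the only equilibrium measure for $\varphi_t$ is $\delta_0$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 3.2]{PSZ19}, where Statement 1 is obtained for $t_0<t<1$ with $r_0$ depending on $t_0$.

\begin{rmk}
For given $f$ and $t$, our rate of decay for H\"older functions depends only on their exponent. Some such dependence is unavoidable. Indeed, let $h$ be Lipschitz with autocorrelations $c_j=O(\kappa^{|j|})$. For $\kappa<\theta<1$ the function $\sum_{k\ge0}\theta^kh\circ f^k$ is H\"older, and its covariance with $h\circ f^n$ is $\theta^n\sum_{j\le n}c_j\theta^{-j}$. If this is $O(\kappa^n)$ for all such $\theta$, then the Laurent series $\sum_jc_j\theta^{-j}$ vanishes and $h$ is almost everywhere constant.
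\end{rmk}

\section{Potentials that are H\"older on average}\label{sec:shift}

\subsection{Definition and statement}
Consider a finite strongly connected directed graph, with a vertex $o$ that is joined to itself by an edge. Let $\Sigma$ be the space of two-sided infinite edge paths and $\sigma$ the shift. A \emph{word} is a finite path $w=w_0\dots w_{n-1}$, of length $|w|=n$, and $[w]=\{x\in\Sigma:x_0\dots x_{n-1}=w\}$. A \emph{loop} is a nonempty word that starts and ends at $o$.

We use the following standard facts (see \cite[Chapters 8 and 9]{Wal82}). Entropy is upper semicontinuous on $\Sigma$, so every $h\in C(\Sigma)$ has an equilibrium measure. The sum $S_nh$ varies by $o(n)$ on each $[w]$ with $|w|=n$, uniformly in $w$, and
\begin{equation}\label{pressure}
\sum_{|w|=n}\max_{[w]}e^{S_nh}=e^{nP(h)+o(n)}.
\end{equation}
Every word becomes a loop after a fixed number of edges are added at each end. Hence \eqref{pressure} also holds with the sum restricted to loops.

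Fix $\varphi\in C(\Sigma)$ and subtract a constant so that $P(\varphi)=0$. Define the \emph{weight} of a word by $W(w)=\max_{[w]}e^{S_{|w|}\varphi}$, and put $Z_n=\sum_{|w|=n}W(w)$ and $Z_0=1$. Then
\begin{equation}\label{submult}
W(ww')\le W(w)W(w'),\qquad Z_n=e^{o(n)}.
\end{equation}
For $|w|=2n+1$, let $\osc_wh$ be the oscillation of $h$ on $\{x:x_{-n}\dots x_n=w\}$. We call $h\in C(\Sigma)$ \emph{H\"older on average} (with respect to $\varphi$) if
\[
V_n(h)=\sum_{|w|=2n+1}W(w)\osc_wh
\]
is exponentially small.

\begin{thm}\label{thm:shift}
Suppose that $\varphi$ is H\"older on average, and that every equilibrium measure for $\varphi$ gives positive measure to $O=\{x:x_0\text{ starts at }o\}$. Then:
\begin{enumerate}
\item $\varphi$ has a unique equilibrium measure $\mu$;
\item if $\pi\colon(\Sigma,\sigma)\to(X,f)$ is a continuous factor map, then $\pi_*\mu$ has exponential decay of correlations and satisfies the CLT for a class containing every $h\in C(X)$ such that $h\circ\pi$ is H\"older on average.
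\end{enumerate}
\end{thm}

We begin with a standard large deviation bound, which holds for any continuous $\varphi$.

\begin{lem}\label{lem:rare}
Let $h\in C(\Sigma)$ have positive integral for every equilibrium measure of $\varphi$. Then for some $\delta>0$ the words $w$ of length $n$ with $\min_{[w]}S_nh<\delta n$ have exponentially small total weight.
\end{lem}

\begin{proof}
Let $\nu_s$ be an equilibrium measure for $\varphi-sh$. By upper semicontinuity, the accumulation points of $\nu_s$ as $s\to0$ are equilibrium measures for $\varphi$. So $\int h\,d\nu_s>0$ for some $s>0$, and then $P(\varphi-sh)\le-s\int h\,d\nu_s<0$. By \eqref{pressure} the total weight in question is at most $e^{s\delta n+nP(\varphi-sh)+o(n)}$. Take $\delta$ small.
\end{proof}

\subsection{Decomposition into blocks}
Let $\varphi^{(k)}(x)=\min\{\varphi(y):y_i=x_i\text{ for }|i|\le k\}$. These functions increase uniformly to $\varphi$, so
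\[
e^\varphi=\sum_{k\ge0}p_k,\qquad p_0=e^{\varphi^{(0)}},\qquad p_k=e^{\varphi^{(k)}}-e^{\varphi^{(k-1)}}\ge0.
\]
A \emph{marked loop} $b=(w,k)$ of length $|b|=n$ consists of a loop $w$ of length $n$ and integers $k_0,\dots,k_{n-1}\ge0$ such that each interval $I_j=[j-k_j,j+k_j]$ lies in $[0,n-1]$. Its \emph{mass} is
\[
p(b)=\prod_{j=0}^{n-1}p_{k_j}(\sigma^jx),\qquad x\in[w].
\]
The $j$th factor depends only on the letters in $I_j$. Hence the mass does not depend on $x$, and it is exactly multiplicative under concatenation. Summing the $j$th factor over $k_j$ gives $\exp\varphi^{(\min(j,n-1-j))}(\sigma^jx)$, so
\begin{equation}\label{mass}
e^{-o(n)}W(w)\le\sum_kp(w,k)\le W(w).
\end{equation}

A position $0<i<n$ is a \emph{visit} if $w_i$ starts at $o$. A visit is a \emph{cut} if no $I_j$ contains both $i-1$ and $i$. A marked loop without cuts is a \emph{block}. Splitting at the cuts shows that every marked loop is a concatenation of blocks in exactly one way. The next lemma is the main step of the proof.

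\begin{lem}\label{lem:blocks}
The total mass $F_n$ of the blocks of length $n$ is exponentially small.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rare} for the indicator of $O$, and by \eqref{mass}, there is $\delta>0$ such that the marked loops with fewer than $3\delta n$ visits have exponentially small total mass. Call $I_j$ \emph{long} if $k_j>L$, where $L$ is chosen below. In every other marked loop, either the long intervals cover at least $2\delta n$ positions, or at least $\delta n$ visits lie in no long interval.

For each loop $w$ fix $x\in[w]$, and regard the $k_j$ as independent random variables with $\Pr(k_j=l)=(p_le^{-\varphi})(\sigma^jx)$ for $l\ge0$. Then $p(w,k)\le W(w)\Pr(k)$.

\smallskip
\textbf{Case 1:} \emph{the long intervals cover at least $2\delta n$ positions.} Take a minimal subfamily with the same union and order it from left to right. Its odd-numbered members are pairwise disjoint, and so are its even-numbered members. So some disjoint family of long intervals covers at least $\delta n$ positions. Such a family is determined by its radii $l_1,\dots,l_r>L$ and by the lengths $n_0,\dots,n_r$ of the stretches of $[0,n-1]$ outside the interiors of its members. If $l\ge1$ and $[j-l,j+l]\subset[0,n-1]$, then
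\[
\Pr(k_j=l)\le1-e^{(\varphi^{(l-1)}-\varphi)(\sigma^jx)}\le\osc_{w_{j-l+1}\dots w_{j+l-1}}\varphi .
\]
By independence and \eqref{submult}, the marked loops containing a given family have total mass at most
\[
Z_{n_0}V_{l_1-1}(\varphi)Z_{n_1}\cdots V_{l_r-1}(\varphi)Z_{n_r}.
\]
Choose $c>0$ so small that $\varepsilon_L=\sum_{l>L}V_{l-1}(\varphi)e^{2c(2l+1)}$ is finite. The sum $K=\sum_{i\ge0}Z_ie^{-c\delta i}$ is also finite, so we can fix $L$ with $K\varepsilon_L\le\frac12$. Since $\sum n_i\le n$ and $\sum(2l_i+1)\ge\delta n$,
\[
1\le e^{-c\delta n}\prod_ie^{-c\delta n_i}\prod_ie^{2c(2l_i+1)}.
\]
Multiply the last two displayed expressions and sum over all families. The total mass in Case 1 is at most $e^{-c\delta n}\sum_{r\ge1}K^{r+1}\varepsilon_L^r\le Ke^{-c\delta n}$.

\smallskip
\textbf{Case 2:} \emph{at least $\delta n$ visits lie in no long interval.} Fix $w$ and condition on the collection of long intervals. The remaining $k_j$ are still independent, and each is zero with probability at least $q=e^{\min\varphi-\max\varphi}$. Among the uncovered visits choose at least $\delta n/(2L+1)$ whose mutual distances exceed $2L$. Such a visit $i$ is a cut if all the remaining $k_j$ with $|j-i|\le L$ are zero. These events are independent, and each has probability at least $q^{2L+1}$. Therefore the blocks in Case 2 have total mass at most
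\[
Z_n\,(1-q^{2L+1})^{\delta n/(2L+1)},
\]
which is exponentially small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shift}}\mbox{}

\smallskip
\textbf{Step 1: the measure.} Let $U_n$ be the total mass of the marked loops of length $n$, with $U_0=1$. By \eqref{pressure} and \eqref{mass}, $U_n=e^{o(n)}$. The series $F(z)=\sum_nF_nz^n$ converges in a disc of radius greater than one, and unique factorization gives $\sum_nU_nz^n=\sum_{r\ge0}F(z)^r$ for $z\ge0$. The left side has radius of convergence one, which forces $F(1)=1$. Thus $p$ is a probability distribution on blocks, with mean length $\ell=F'(1)$. Since $F_1>0$, the only zero of $1-F$ in the closed unit disc is the simple zero at $1$. So $\frac1{1-F(z)}-\frac1{\ell(1-z)}$ is holomorphic in a larger disc, that is,
\begin{equation}\label{renewal}
\ell U_n-1\ \text{ is exponentially small.}
\end{equation}

Concatenate independent blocks of law $p$. More precisely, let $(\xi_j)_{j\in\Z}$ be the stationary Markov chain on the pairs $(b,i)$, with $b$ a block and $0\le i<|b|$, that moves from $(b,i)$ to $(b,i+1)$, and from $(b,|b|-1)$ to $(b',0)$ with probability $p(b')$. The state $(b,i)$ has stationary probability $p(b)/\ell$. Let $\Omega$ be the path space, $T$ its shift, and $\F_i^j$ the $\sigma$-algebra generated by $\xi_i,\dots,\xi_j$. Reading off the letters maps $(\Omega,T)$ to $(\Sigma,\sigma)$. Let $\mu$ be the image of the law of the chain. We regard functions on $\Sigma$ or $X$ as functions on $\Omega$.

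Call $j$ a \emph{renewal} if a block starts at time $j$. Let $R$ be the first renewal after $0$, and $R'$ the last renewal up to $n$. They are determined by $\xi_0$ and $\xi_n$ respectively. Let $Y$ be $\F_{-\infty}^0$-measurable and $Y'$ be $\F_n^\infty$-measurable, both bounded. For $i\le j$ the Markov property gives
\[
\E(YY';R=i,R'=j)=\ell U_{j-i}\,\E(Y;R=i)\,\E(Y';R'=j).
\]
Sum over $i\le n/3$ and $j\ge2n/3$. The other values of $R$ and $R'$ have exponentially small probability by Lemma~\ref{lem:blocks}, so \eqref{renewal} yields constants $C,c>0$ with
\begin{equation}\label{mixing}
|\E(YY')-\E Y\,\E Y'|\le Ce^{-cn}\|Y\|_\infty\|Y'\|_\infty .
\end{equation}
In particular $T$ is ergodic.

\smallskip
\textbf{Step 2: uniqueness.} Let $h$ be locally constant with $\int h\,d\mu<0$. For a marked loop $b=(w,k)$ put $H(b)=\max_{[w]}S_{|w|}h$. This is subadditive under concatenation. Let $H_r=H(b_1\cdots b_r)$, where the $b_i$ are independent blocks of law $p$. As $h$ is locally constant, Kac's formula gives $\E H_r=r\ell\int h\,d\mu+O(1)$. Fix $r$ with $\E H_r<0$. Block lengths have an exponential moment, so for small $s>0$ we have $\E e^{sH_1}<\infty$ and $\E e^{sH_r}<1$. By subadditivity and independence,
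\[
\sum_{\text{marked loops }b}p(b)e^{sH(b)}=\sum_{N\ge1}\E e^{sH_N}<\infty .
\]
By \eqref{pressure} and \eqref{mass}, the marked loops of length $n$ contribute $e^{nP(\varphi+sh)+o(n)}$ to this sum. Hence $P(\varphi+sh)\le0$, and every equilibrium measure $\nu$ for $\varphi$ satisfies $s\int h\,d\nu\le P(\varphi+sh)\le0$. Applying this to $\pm(h'-\int h'\,d\mu)-\varepsilon$, for all locally constant $h'$ and all $\varepsilon>0$, gives $\nu=\mu$. Since an equilibrium measure exists, Statement 1 follows.

\smallskip
\textbf{Step 3: the class of observables.} Let $\Hc$ consist of the measurable functions $h$ on $X$ that have all moments finite and for which $\|h-\E(h\mid\F_{-n}^n)\|_1$ is exponentially small. Suppose that $h\circ\pi$ is H\"older on average. Outside an event of exponentially small probability there are renewals in both $[-2n,-n]$ and $(n,2n]$. By \eqref{mass}, the probability that two given times are renewals and that the letters between them form a given word $w$ is at most $W(w)$. So by \eqref{submult} the expectation of $\osc_{x_{-n}\dots x_n}(h\circ\pi)$ is at most $(Z_0+\dots+Z_n)^2V_n(h\circ\pi)$ plus an exponentially small term. Hence $h\in\Hc$.

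\smallskip
\textbf{Step 4: correlations and the CLT.} We follow Gordin's method \cite{Gor69}. Let $h\in\Hc$ have mean zero. Write $h_k=h\circ T^k$ and $\E_j=\E(\,\cdot\mid\F_{-\infty}^j)$, and put
\[
Y_k=\E_0h_k\quad(k\ge0),\qquad Y_k=\E_0h_k-h_k\quad(k<0).
\]
Then $\|Y_k\|_1$ is exponentially small in $|k|$. For $k<0$ this follows from the definition of $\Hc$. For $k\ge0$, approximate $h_k$ by its conditional expectation given $\F_{\lceil k/2\rceil}^\infty$, truncate this at height $e^{ck/4}$ at a cost of at most $e^{-ck/4}\|h\|_2^2$ in $L^1$, and apply \eqref{mixing}. The $Y_k$ are bounded in every $L^p$ with $p<\infty$, so by H\"older's inequality they are exponentially small in each of these spaces.

If $h'\in\Hc$ also has mean zero, with corresponding functions $Y'_k$, then for $k,l\ge1$
\[
\E(h_{k+l}\,h')=\E(h_k\,h'_{-l})=\E(Y_k\,h'_{-l})-\E(h_k\,Y'_{-l}).
\]
Taking $|k-l|\le1$ proves exponential decay of correlations. The rate depends on $h$ and $h'$ only through their rates of approximation in Step 3.

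Now let $g=\sum_{k\in\Z}Y_k$. The function
\[
M=h+g\circ T-g=\sum_{k\in\Z}(\E_1h_k-\E_0h_k)
\]
is $\F_{-\infty}^1$-measurable and $\E_0M=0$. So the $M\circ T^j$ are stationary, ergodic, square-integrable martingale differences. By the martingale CLT \cite{Bil61}, $n^{-1/2}S_nM$ converges in law to a centered normal variable of variance $\E M^2$, and hence so does $n^{-1/2}S_nh$.

If this variance is zero, then $h=g-g\circ T$, and it remains to check that $g\in\Hc$. By the ergodic theorem $g-\E g=\lim_N\frac1N\sum_{n=1}^NS_nh$, so $g$ is a function on $X$. It has all moments finite. In the series for $g$, drop the terms with $|k|>n$ and replace $h$ by $\E(h\mid\F_{-n}^n)$ in the others. The error is exponentially small in $L^1$, and by the Markov property the result is $\F_{-2n}^{2n}$-measurable. Thus $g\in\Hc$. \qed

\section{Two properties of the map $G$}\label{sec:G}

For $x\in D_{r_1}$ let $s(\tau)$ be the solution of \eqref{flow} starting at $x$, and put
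\[
a(x)=\log\lambda\int_0^1\psi(|s(\tau)|^2)\,d\tau .
\]
Outside $D_{r_1}$ we regard $G=A$ as the time-one map of \eqref{flow} with $\psi\equiv1$, acting on lifts, and we put $a=\log\lambda$. The function $a$ is continuous on $\T^2$ and positive except at the origin.

Fix $\rho>0$ so small that any two points at distance less than $\rho$ are moved by the same one of these two systems, and that their trajectories stay less than $\frac12$ apart up to time one. This is possible because the two descriptions agree just outside $D_{r_1}$. Below, $C$ and $c$ are positive constants depending only on $G$.

\begin{lem}\label{lem:dist}
If $d(G^jx,G^jy)<\rho$ for $|j|\le n$, then
\[
d(x,y)^4\le C\bigl(e^{-S_na(Gx)}+e^{-S_na(G^{-n}x)}\bigr).
\]
\end{lem}

\begin{proof}
Let $Q(v)=v_1^2-v_2^2$. For the solutions $s,\tilde s$ starting at $x,y$, write $\Delta=\tilde s-s$, $\psi=\psi(|s|^2)$ and $\tilde\psi=\psi(|\tilde s|^2)$. By monotonicity of the slow-down function,
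\[
\frac{1}{\log\lambda}\frac{d}{d\tau}Q(\Delta)
=2\langle\Delta,\tilde\psi\tilde s-\psi s\rangle
=(\tilde\psi+\psi)|\Delta|^2+(\tilde\psi-\psi)(|\tilde s|^2-|s|^2)
\ge(\tilde\psi+\psi)|\Delta|^2 .
\]
The right side is at least $\psi\,|Q(\Delta)|$. It is also at least $c|\Delta|^4$, since $\max(|s|,|\tilde s|)\ge|\Delta|/2$ and $\psi(u)\ge u$ on $[0,1]$. Moreover $|\Delta(\tau)|\ge c|\Delta(0)|$ for $0\le\tau\le1$, because the vector field is Lipschitz. Let $\Delta_j$ be the shortest vector from $G^jx$ to $G^jy$. Integration gives, for either choice of sign,
\begin{equation}\label{Q}
Q(\Delta_1)\ge e^{\pm a(x)}Q(\Delta_0),\qquad Q(\Delta_1)-Q(\Delta_0)\ge c|\Delta_0|^4 .
\end{equation}
The same applies to each pair $G^jx,G^jy$ with $|j|\le n$. Since $|Q(\Delta_{n+1})|\le1$ and $|Q(\Delta_{-n})|\le1$, iterating the first inequality gives $Q(\Delta_1)\le e^{-S_na(Gx)}$ and $Q(\Delta_0)\ge-e^{-S_na(G^{-n}x)}$. Substitute these bounds into the second inequality.
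\end{proof}

\begin{lem}\label{lem:slope}
For all $x,y\in\T^2$ and $n\ge1$,
\begin{equation}\label{chi}
|\chi(x)-\chi(y)|\le Ce^{-2S_na(G^{-n}x)}+C\sum_{j=0}^nd(G^{-j}x,G^{-j}y)^\alpha .
\end{equation}
The function $\chi$ is continuous, and $\int\chi\,d\mu>0$ for every $G$-invariant measure $\mu\ne\delta_0$.
\end{lem}

\begin{proof}
Under the linearization of \eqref{flow}, the slope $\eta=v_2/v_1$ of a tangent vector satisfies
\[
\dot\eta=-2\log\lambda\,\bigl((\psi+|s|^2\psi')\eta+s_1s_2\psi'(1+\eta^2)\bigr).
\]
We have $\psi'\ge0$ and $2|s_1s_2|\le|s|^2$. So for $s\ne0$ the right side is negative at $\eta=1$ and positive at $\eta=-1$, and its derivative in $\eta$ is at most $-2\psi\log\lambda$ on $[-1,1]$. Hence $DG(x)$ induces a map $\Phi_x\colon[-1,1]\to[-1,1]$ with Lipschitz constant $e^{-2a(x)}$, whose values lie in $(-1,1)$ if $x\ne0$. Since $DG$ is $\alpha$-H\"older, $|\Phi_x-\Phi_y|\le Cd(x,y)^\alpha$.

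If $x\ne0$, then $\sum_{j\ge1}a(G^{-j}x)=\infty$. Otherwise $G^{-j}x\to0$, whereas the inequality $|Gz|\le e^{a(z)}|z|$, valid near the origin, would keep $|G^{-j}x|$ bounded away from zero. Therefore the nested intervals $\Phi_{G^{-1}x}\circ\dots\circ\Phi_{G^{-n}x}[-1,1]$ shrink to a point $\eta(x)\in(-1,1)$, the slope of $E^u(x)$. Put $\eta(0)=0$. Then $\eta(Gx)=\Phi_x(\eta(x))$ for all $x$, so
\[
|\eta(Gx)-\eta(Gy)|\le e^{-2a(x)}|\eta(x)-\eta(y)|+Cd(x,y)^\alpha .
\]
Iterating this and using $|\chi(x)-\chi(y)|\le C|\eta(x)-\eta(y)|+Cd(x,y)^\alpha$ gives \eqref{chi}. Continuity of $\chi$ follows from \eqref{chi} at $x\ne0$, and from $DG(0)=\mathrm{Id}$ at the origin.

Finally, let $x\ne0$ and $v=(1,\eta(x))$, so that $Q(v)>0$. Letting $y\to x$ in the first inequality of \eqref{Q} and iterating, we get $|DG^n(x)v|^2\ge Q(DG^n(x)v)\ge e^{S_na(x)}Q(v)$. By the ergodic theorem $2\int\chi\,d\mu\ge\int a\,d\mu$, which is positive unless $\mu=\delta_0$.
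\end{proof}

\section{The Katok map as a factor of a shift}\label{sec:coding}

Take the graph with adjacency matrix $A$. It has vertices $o$ and $o'$, two edges from $o$ to itself, one from $o'$ to itself, and one in each direction between $o$ and $o'$. The Adler--Weiss Markov partition gives a continuous finite-to-one factor map from its shift $(\Sigma,\sigma)$ onto $(\T^2,A)$; see \cite{AW70} and \cite[\S2.5]{KH95}. Composing with the conjugacy of Proposition~\ref{prop:katok}, we get such a map $\pi\colon(\Sigma,\sigma)\to(\T^2,G)$. Every $G$-invariant measure lifts to $\Sigma$, and finite-to-one factor maps preserve the entropy of each measure \cite{LW77}. Hence, for $\varphi\in C(\T^2)$, the equilibrium measures of $\varphi$ under $G$ are exactly the projections of those of $\varphi\circ\pi$.

\begin{prop}\label{prop:average}
Let $\varphi\in C(\T^2)$, and suppose that $\delta_0$ is not an equilibrium measure for $\varphi$ under $G$. Then:
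\begin{enumerate}
\item every equilibrium measure for $\varphi\circ\pi$ gives positive measure to $O$;
\item if $h=\chi$ or $h$ is H\"older continuous on $\T^2$, then $h\circ\pi$ is H\"older on average with respect to $\varphi\circ\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Only one path in $\Sigma$ avoids $o$. It is fixed by $\sigma$, so it projects to the origin, the only fixed point of $G$. A measure that vanishes on $O$ therefore projects to $\delta_0$. This proves Statement 1.

No equilibrium measure projects to $\delta_0$, so Lemma~\ref{lem:rare} applies to $a\circ\pi$ and provides $\delta>0$. Put $k=\lfloor n/3\rfloor$. Call a word of length $2n+1$ \emph{bad} if it has a subword $w'$ of length $k$ with $\min_{[w']}S_k(a\circ\pi)<\delta k$. There are at most $2n+1$ positions for $w'$, so by \eqref{submult} and Lemma~\ref{lem:rare} the bad words have exponentially small total weight. Since $Z_{2n+1}=e^{o(n)}$, it suffices to show that $\osc_w(h\circ\pi)$ is exponentially small, uniformly over the other words $w$.

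Let $x,y\in\T^2$ be the projections of two paths that both read such a word on $[-n,n]$. For large $n$, uniform continuity of $\pi$ gives $d(G^jx,G^jy)<\rho$ for $|j|\le2k$. Every sum of $k$ consecutive values $a(G^jx)$ with $|j|\le n$ is at least $\delta k$. Lemma~\ref{lem:dist} now gives
\[
d(G^{-j}x,G^{-j}y)\le Ce^{-\delta k/4}\qquad(0\le j\le k).
\]
For a $\beta$-H\"older function $h$ it follows that $|h(x)-h(y)|=O(e^{-\beta\delta k/4})$, and \eqref{chi} gives $|\chi(x)-\chi(y)|=O(ke^{-\alpha\delta k/4})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first pass from $f$ to $G$. Off the origin,
\[
\varphi_t\circ\phi=-t(\chi+\omega\circ G-\omega),\qquad \omega=\log|D\phi|_{E^u}|.
\]
The function $\omega\circ G-\omega$ is bounded. By Poincar\'e recurrence its Birkhoff averages tend to zero almost everywhere, for any invariant measure on $\T^2\setminus\{0\}$. At the origin both $\varphi_t\circ\phi$ and $-t\chi$ vanish. So these two functions have the same integral for every $G$-invariant measure, and $\phi$ identifies the equilibrium measures of $-t\chi$ with those of $\varphi_t$.

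An ergodic measure $\mu$ of the area-preserving map $f$ has Lyapunov exponents $\pm\lambda_\mu$, where $\lambda_\mu=-\int\varphi_1\,d\mu$. By Lemma~\ref{lem:slope}, $\lambda_\mu>0$ unless $\mu=\delta_0$. As in \cite{PSZ19}, we use the classical results on the entropy formula for $C^{1+\epsilon}$ diffeomorphisms:
\begin{enumerate}
\item[(a)] $h_\mu\le\lambda_\mu$ \cite{Rue78}, with equality for $\mu=m$ \cite{Pes77};
\item[(b)] if $h_\mu=\lambda_\mu>0$, then $\mu$ is an SRB measure \cite{Led84}, and so its generic points form a set of positive area \cite{PS89}.
\end{enumerate}

Let $t<1$. By (a), $P(\varphi_t)\ge(1-t)\lambda_m>0$, so $\delta_0$ is not an equilibrium measure. By Proposition~\ref{prop:average}, the potential $-t\chi\circ\pi$ satisfies the hypotheses of Theorem~\ref{thm:shift}. If $h$ is H\"older, then so is $h\circ\phi$, and hence $h\circ\phi\circ\pi$ is H\"older on average. Theorem~\ref{thm:shift}, applied with the factor map $\phi\circ\pi$, gives Statement 1.

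Let $t\ge1$. By (a), every ergodic $\mu$ satisfies $h_\mu-t\lambda_\mu\le(1-t)\lambda_\mu\le0$, and $\delta_0$ attains the value zero. For $t>1$ no other ergodic measure attains it, and the ergodic decomposition gives Statement 3. For $t=1$ the area also attains it. Any ergodic $\mu\ne\delta_0$ that does so has a set of generic points of positive area by (b), and therefore equals $m$, because $m$ is ergodic. This is Statement 2. \qed

\end{document}
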